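\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\E}{{\mathbf E}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\finish}{\quad$\diamond$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{comment}[theorem]{Comment}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\Large A short proof of the moderate deviation principle\\[3pt]
for bounded stationary sequences}\vskip10pt
December 2026\vskip15pt
{\bf Abstract}
\end{center}

We give an elementary proof of the functional moderate deviation
principle of Dedecker, Merlev\`ede, Peligrad and Utev. It rests on one
stopping time, one Taylor expansion and the G\"artner--Ellis theorem,
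and it uses no martingale. We also show that one of their two
dependence conditions can be deleted, and we give an application to
$\phi$-mixing sequences.

\section{Introduction}

Let $(X_i)_{i\in\Z}$ be a stationary sequence of centered real random
variables, and put
\[
S_0=0,\qquad S_n=X_1+\dots+X_n,\qquad
W_n(t)=n^{-1/2}S_{[nt]}\quad(0\le t\le1).
\]
The paths of $W_n$ lie in the space $D[0,1]$ of c\`adl\`ag functions,
to which we give the Skorohod topology. Let $a_n>0$ tend to zero. The
moderate deviation principle (MDP) for $W_n$, with speed $a_n$ and good
rate function $I$, is the assertion that $I$ has compact level sets and
that $Z_n=\sqrt{a_n}\,W_n$ obeys
\begin{equation}\label{mdp}
-\inf_{\Gamma^\circ}I\le\liminf_n a_n\log\p(Z_n\in\Gamma)
\le\limsup_n a_n\log\p(Z_n\in\Gamma)\le-\inf_{\bar\Gamma}I
\end{equation}
for every Borel set $\Gamma$.

For martingales, results of this kind are due to Puhalskii (1994) and
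Dembo (1996). Gao (1996) and Djellout (2002) reached $\phi$-mixing
sequences with summable coefficients by martingale approximation.
Dedecker, Merlev\`ede, Peligrad and Utev (2009) then proved the MDP for
bounded adapted sequences under two conditions on the conditional
moments of $S_n$ (Theorem \ref{main} below). Their proof builds a
martingale from blocks of fixed length. It needs Puhalskii's functional
MDP for martingale arrays, the maximal exponential inequality of
Peligrad, Utev and Wu (2007), an estimate for subadditive sequences
adapted from Peligrad and Utev (2005), and a diagonal choice of the
block length. Dede (2008) carried the martingale method over to Hilbert
spaces. Fan (2019) gave another proof for the endpoint $W_n(1)$, with
positive limiting variance. He keeps the block martingale and the
inequality of Peligrad, Utev and Wu, and appeals to a Cram\'er
expansion for martingales.

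Here we go back to the textbook proof for independent variables, which
expands the Laplace transform to second order and applies the
G\"artner--Ellis theorem (Dembo and Zeitouni (1998), Theorem 3.7.1; see
Eichelsbacher and L\"owe (2017) for martingales with constant
conditional variance). Our observation is that this proof works for
Theorem \ref{main} once the summands are replaced by blocks whose
length is a small multiple of $na_n$. None of the four ingredients
listed above is then needed. The Taylor remainder is controlled by the
inequality of John and Nirenberg (1961), in a form for adapted
processes that we prove in a few lines. That form is known: see Geiss
(2005), and L\^e (2022), who uses it in other problems to pass from
conditional second moments to exponential moments. The quadratic
asymptotics of the Laplace transform that we obtain is the property
which Tsirelson (2016), for a different class of processes, calls
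linear response.

Section 2 contains the theorem and its strengthening, and Section 3 an
application. All proofs are in Section 4, where that of Theorem
\ref{main} occupies Sections \ref{sexp}--\ref{smain}.

\section{Results}

Let $T$ be an invertible, bimeasurable, measure preserving map of a
probability space $(\Omega,{\mathcal A},\p)$, and let $\F_0$ be a
sub-$\sigma$-field such that $\F_k=T^{-k}(\F_0)$ increases with $k$. We
take $X_k=X_0\circ T^k$, and write $\E_k$ and $\p_k$ for conditional
expectation and probability given $\F_k$. The essential supremum norm
is $\|\cdot\|_\infty$, and inequalities between random variables hold
almost surely. For $\sigma>0$, let
\[
I_\sigma(h)=\frac1{2\sigma^2}\int_0^1h'(u)^2\,du
\]
if $h$ is absolutely continuous with $h(0)=0$, and
$I_\sigma(h)=\infty$ for all other $h$. Let $I_0(0)=0$, and
$I_0(h)=\infty$ for $h\ne0$. (The original statement does not single
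out the value $I_0(0)=0$, which is forced by $\Gamma=D[0,1]$ in
(\ref{mdp}).)

\begin{theorem}[Dedecker, Merlev\`ede, Peligrad and Utev]\label{main}
Let $X_0$ be bounded and $\F_0$-measurable. Suppose that
\begin{equation}\label{mw}
\sum_{n\ge1}n^{-3/2}\|\E_0S_n\|_\infty<\infty
\end{equation}
and that, for some $\sigma\ge0$,
\begin{equation}\label{var}
\|n^{-1}\E_0(S_n^2)-\sigma^2\|_\infty\longrightarrow0 .
\end{equation}
Then $W_n$ satisfies the MDP with good rate function $I_\sigma$ for
every positive speed $a_n$ such that $a_n\to0$ and $na_n\to\infty$.
\end{theorem}

Our proof uses (\ref{mw}) only through its consequence
\begin{equation}\label{mean}
\|\E_0S_n\|_\infty=o(\sqrt n).
\end{equation}
A separate argument shows that (\ref{var}) already contains this
information.

\begin{theorem}\label{strong}
Let $X_0$ be bounded and $\F_0$-measurable. Then (\ref{var}) implies
(\ref{mean}), and Theorem \ref{main} remains true without the condition
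(\ref{mw}).
\end{theorem}

\subsection{Comments and an example}

\begin{comment}\rm {\bf The length of the blocks.}
The MDP concerns $\E e^{\lambda S_n}$ for $\lambda$ of order
$(na_n)^{-1/2}$. A block of length $m$ contributes a drift term
$\lambda\E_0S_m$ and a variance term of order $\lambda^2m$. If $m$ is
fixed, the drift may dominate, and one has to prove that the drifts of
different blocks cancel. This is where the original proof uses the
whole series (\ref{mw}). If $m$ is of order $\lambda^{-2}$, each drift
is negligible by (\ref{mean}). In exchange, $\lambda S_m$ need not be
uniformly small, and Lemma \ref{jn} takes care of that.
\end{comment}

\begin{comment}\rm {\bf Condition (\ref{var}) does not imply (\ref{mw}).}
Let $(\varepsilon_i)$ be independent symmetric signs, with their
natural filtration. Put $r_i=(\sqrt{i+2}\,\log(i+2))^{-1}$ and
$X_k=\sum_{i\ge0}(r_i-r_{i+1})\varepsilon_{k-i}$. Then
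\[
\|\E_0S_n\|_\infty=\sum_{j=1}^nr_j\sim\frac{2\sqrt n}{\log n},
\qquad \E_0(S_n^2)=(\E_0S_n)^2+\sum_{j=1}^n(r_0-r_j)^2 .
\]
So (\ref{var}) holds with $\sigma=r_0$, while the series (\ref{mw})
diverges.
\end{comment}

\section{Application to $\phi$-mixing sequences}

Take $\F_0=\sigma(X_i,\,i\le0)$, and let $\phi(r)$ be the supremum of
$\|\p_0(A)-\p(A)\|_\infty$ over $A\in\sigma(X_i,\,i\ge r)$.

\begin{proposition}\label{phi}
If $X_0$ is bounded, $\phi(r)\to0$ and $n^{-1}\E(S_n^2)\to\sigma^2$,
then (\ref{var}) holds, and with it the MDP of Theorem \ref{main}.
\end{proposition}

No mixing rate is required. Gao (1996) assumes $\sum\phi(r)<\infty$.
Dedecker et al.\ (2009) assume $\sum r^{-1/2}\phi_1(r)<\infty$ and
$\phi_2(r)\to0$, where $\phi_j$ involves only $j$ future variables. On
the other hand, they do not have to assume that the variance converges.

\section{Proofs}

Throughout, $X_0$ is bounded and $\F_0$-measurable, and
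$S_m^*=\max_{0\le k\le m}|S_k|$. Since
$\E_k(Y\circ T^k)=(\E_0Y)\circ T^k$, a nonrandom bound for $\E_0Y$ is
also one for $\E_k(Y\circ T^k)$. Such bounds multiply. Indeed, let
$0=k_0\le\dots\le k_r$, let $G_i\ge0$ be $\F_{k_i}$-measurable, and let
$\alpha_i,\beta_i\ge0$ be constants. Conditioning from the last factor
to the first shows that
\begin{equation}\label{prod}
\alpha_i\le\E_{k_{i-1}}G_i\le\beta_i\quad(1\le i\le r)
\quad\Longrightarrow\quad
\prod_i\alpha_i\le\E_0\prod_iG_i\le\prod_i\beta_i .
\end{equation}

\subsection{Exponential bounds for the partial sums}\label{sexp}

The first lemma is the John--Nirenberg inequality mentioned in the
introduction. Its proof starts with Ottaviani's classical argument.

\begin{lemma}\label{jn}
Let $L>0$. If $|X_0|\le L$ and $\p_0(|S_k|>L)\le1/5$ for $k\le m$, then
$\E_0\,2^{S_m^*/(3L)}\le4$. In particular, under (\ref{var}) there is
$c>0$ such that
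\begin{equation}\label{exp}
\E_0\exp(cS_m^*/\sqrt m)\le4\qquad\text{for all }m\ge1 .
\end{equation}
\end{lemma}
{\bf Proof.} Let $\tau$ be the first $k$ with $|S_k|>2L$. For $k\le m$
we have $\p_k(|S_m-S_k|\le L)\ge4/5$. Summing over the events
$\{\tau=k\}\in\F_k$, we get
\[
\tfrac45\,\p_0(\tau\le m)\le\p_0(|S_m|>L)\le\tfrac15 ,
\]
so that $\p_0(\tau\le m)\le1/4$. Now $S_m^*\le2L$ on $\{\tau>m\}$. On
$\{\tau=k\}$ we have $S_k^*\le3L$, hence $S_m^*\le3L+S_m^*\circ T^k$.
With $\Phi=\|\E_0\,2^{S_m^*/(3L)}\|_\infty$, it follows that
\[
\E_0\,2^{S_m^*/(3L)}\le2+\sum_{k=1}^m2\Phi\,\p_0(\tau=k)\le2+\Phi/2 .
\]
Since $X_0$ is bounded, $\Phi$ is finite, and therefore $\Phi\le4$.

Under (\ref{var}), choose $K>\|X_0\|_\infty$ such that
$\E_0(S_k^2)\le K^2k/5$ for all $k$. By Chebyshev's inequality we may
take $L=K\sqrt m$, which gives (\ref{exp}) with $c=(\log2)/(3K)$.
\finish

The second lemma is the main step.

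\begin{lemma}\label{laplace}
Assume (\ref{var}) and (\ref{mean}). Let the real number $\lambda$ and
the positive integer $N$ depend on $n$, with $\lambda\to0$ and
$\lambda^2N\to\infty$. Then
\[
\Big\|\frac1{\lambda^2N}\log\E_0e^{\lambda S_N}-\frac{\sigma^2}2
\Big\|_\infty\longrightarrow0 .
\]
\end{lemma}
{\bf Proof.} Put $Y_m=S_m/\sqrt m$. For $|x|\le c/2$, Taylor's formula
gives
\[
\big|e^{xY_m}-1-xY_m-\tfrac12x^2Y_m^2\big|
\le\tfrac16|xY_m|^3e^{c|Y_m|/2}\le(2|x|/c)^3e^{c|Y_m|}.
\]
Apply $\E_0$. We have $\E_0e^{c|Y_m|}\le4$ by (\ref{exp}), while
$\E_0Y_m\to0$ and $\E_0(Y_m^2)\to\sigma^2$ in ${\mathbf L}_\infty$. So
$\E_0e^{xY_m}$ differs from $e^{\sigma^2x^2/2}$ by $O(|x|^3)+o(1)$ as
$m\to\infty$, uniformly in $x$ and $\omega$. Both quantities are at
least $1/4$, because $\E_0e^{xY_m}\ge1/\E_0e^{-xY_m}$, and the
logarithm is Lipschitz on $[1/4,\infty)$. Hence there are constants $C$
and $\eta_m\to0$ such that
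\begin{equation}\label{block}
\big|\log\E_0e^{xY_m}-\tfrac12\sigma^2x^2\big|\le C|x|^3+\eta_m
\qquad(|x|\le c/2,\ m\ge1).
\end{equation}

Fix $0<\epsilon\le c/4$ and let $\ell=\lceil\epsilon^2/\lambda^2\rceil$,
so that $\ell\to\infty$ and $N/\ell\to\infty$. For large $n$, cut
$\{1,\dots,N\}$ into consecutive blocks with lengths in $[\ell,2\ell]$.
Once $n$ is large enough, each such length $m$ satisfies
$\epsilon\le|\lambda|\sqrt m\le2\epsilon$ and $\eta_m\le\epsilon^3$.
Then (\ref{block}) with $x=\lambda\sqrt m$ yields
\[
\big|\log\E_0e^{\lambda S_m}-\tfrac12\sigma^2\lambda^2m\big|
\le(2C+1)\,\epsilon\,\lambda^2m .
\]
By (\ref{prod}), the same inequality holds with $N$ in place of $m$. As
$\epsilon$ is arbitrarily small, the lemma follows. \finish

\subsection{A standard criterion for the moderate deviation principle}

We use the following case of the G\"artner--Ellis theorem (Dembo and
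Zeitouni (1998), Theorem 2.3.6). Let $\xi_n$ be random vectors in
$\R^d$, and suppose that $a_n\log\E e^{\langle\theta,\xi_n\rangle/a_n}$
converges for all $\theta\in\R^d$ to a finite differentiable function
$\Lambda(\theta)$. Then $\xi_n$ obeys the bounds (\ref{mdp}) in $\R^d$,
with rate function
$y\mapsto\sup_\theta(\langle\theta,y\rangle-\Lambda(\theta))$.

One passes to paths by the usual polygonal approximation (compare
Section 4.2.2 of the same book), which we write out for completeness.
Let $\|\cdot\|$ be the uniform norm on $[0,1]$. Given $d\ge1$, let
$\pi_dh$ be the polygon that interpolates $h$ at the points $j/d$, and
let $\Delta_jh=h(j/d)-h((j-1)/d)$.

\begin{lemma}\label{paths}
The MDP holds with good rate function $I_\sigma$ provided that
$Z_n=\sqrt{a_n}\,W_n$ satisfies
\begin{gather}
\lim_na_n\log\E\exp\Big(\frac1{a_n}\sum_{j=1}^d\theta_j\Delta_jZ_n\Big)
=\frac{\sigma^2|\theta|^2}{2d}\qquad(d\ge1,\ \theta\in\R^d),
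\label{fidi}\\
\rho_d(\delta):=\limsup_na_n\log\p(\|Z_n-\pi_dZ_n\|\ge\delta)
\xrightarrow[d\to\infty]{}-\infty\qquad(\delta>0).\label{osc}
\end{gather}
\end{lemma}
{\bf Proof.} The level sets of $I_\sigma$ are the images of closed
balls of ${\mathbf L}_2[0,1]$ under the compact operator of
integration. They are therefore compact in the uniform topology, and so
in the coarser Skorohod topology. For a Borel set $\Gamma$, the sets
$\Gamma^\circ$ and $\bar\Gamma$ remain open and closed, respectively,
in the uniform topology, which is the only one used below.

The Legendre transform of $\sigma^2|\theta|^2/(2d)$ at $y$ is the value
of $I_\sigma$ at the polygon that starts from $0$ and has increments
$y_1,\dots,y_d$. This includes the case $\sigma=0$. By (\ref{fidi}) and
the G\"artner--Ellis theorem, $\pi_dZ_n$ obeys (\ref{mdp}) with rate
$I_\sigma$ in the $d$-dimensional space of these polygons.

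For the lower bound, let $h\in\Gamma^\circ$ with $I_\sigma(h)<\infty$.
Choose $\delta$ such that $\Gamma$ contains the ball of radius
$3\delta$ about $h$, and then $d$ such that $\|h-\pi_dh\|<\delta$ and
$\rho_d(\delta)<-I_\sigma(h)$. We have
\[
\p(\|\pi_dZ_n-\pi_dh\|<\delta)\le
\p(Z_n\in\Gamma)+\p(\|Z_n-\pi_dZ_n\|\ge\delta),
\]
and $I_\sigma(\pi_dh)\le I_\sigma(h)$ by Jensen's inequality. Hence
$\liminf a_n\log\p(Z_n\in\Gamma)\ge-I_\sigma(h)$.

For the upper bound, we may suppose that $\inf_{\bar\Gamma}I_\sigma>0$.
Let $0<\alpha<\inf_{\bar\Gamma}I_\sigma$. The compact set
$\{I_\sigma\le\alpha\}$ misses $\bar\Gamma$, so it misses the closed
$\delta$-neighborhood $F$ of $\bar\Gamma$ for some $\delta>0$. From
\[
\p(Z_n\in\Gamma)\le\p(\pi_dZ_n\in F)+\p(\|Z_n-\pi_dZ_n\|\ge\delta)
\]
we get $\limsup a_n\log\p(Z_n\in\Gamma)\le\max(-\alpha,\rho_d(\delta))$.
Let $d\to\infty$, and then let $\alpha$ increase to
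$\inf_{\bar\Gamma}I_\sigma$. \finish

\subsection{Proof of Theorem \ref{main}}\label{smain}

By stationarity, $v_n=\|\E_0S_n\|_\infty$ satisfies
$v_n\le v_k+v_{n-k}$. Averaging over $1\le k\le n$ gives
$v_n/\sqrt n\le2n^{-3/2}\sum_{k\le n}v_k$, which tends to zero by
(\ref{mw}) and Kronecker's lemma. Thus (\ref{mean}) holds, and
(\ref{mw}) will not be used again. It remains to check (\ref{fidi}) and
(\ref{osc}). Fix $d$ and put $n_j=[nj/d]$.

The $j$-th term in the exponent of (\ref{fidi}) is
$\lambda S_N\circ T^{n_{j-1}}$, with $\lambda=\theta_j/\sqrt{na_n}$ and
$N=n_j-n_{j-1}$. Here $\lambda\to0$ and $a_n\lambda^2N\to\theta_j^2/d$.
So $a_n\log\E_0e^{\lambda S_N}\to\sigma^2\theta_j^2/(2d)$ in
${\mathbf L}_\infty$, by Lemma \ref{laplace} if $\theta_j\ne0$ and
trivially if $\theta_j=0$. Now (\ref{prod}) gives (\ref{fidi}).

Next let $m=\lceil na_n/d\rceil$ and $q=\lceil1/a_n\rceil$, so that
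$qm\ge\lceil n/d\rceil\ge n_j-n_{j-1}$. On the interval
$[(j-1)/d,j/d]$, both $Z_n$ and $\pi_dZ_n$ stay within
$\sqrt{a_n/n}\;S_{qm}^*\circ T^{n_{j-1}}$ of their common initial
value. Since $S_{qm}^*\le\sum_{i=0}^{q-1}S_m^*\circ T^{im}$,
(\ref{prod}) and (\ref{exp}) give $\E\exp(cS_{qm}^*/\sqrt m)\le4^q$. By
Markov's inequality,
\[
\p(\|Z_n-\pi_dZ_n\|\ge\delta)
\le d\,\p\Big(S_{qm}^*\ge\frac\delta2\sqrt{\frac n{a_n}}\Big)
\le d\,4^q\exp\Big(-\frac{c\delta}{2a_n}\sqrt{\frac{na_n}m}\Big).
\]
As $a_nq\to1$ and $na_n/m\to d$, we obtain
$\rho_d(\delta)\le\log4-c\delta\sqrt d/2$. This proves (\ref{osc}), and
Lemma \ref{paths} gives the theorem. \finish

\subsection{Proof of Theorem \ref{strong}}

By Section \ref{smain}, we only have to derive (\ref{mean}) from
(\ref{var}). The number $\mu=\limsup\|\E_0S_n\|_\infty/\sqrt n$ is at
most $\sigma$. Suppose that $\mu>0$. Fix $0<t<1$ and set
\[
b=\mu(1-t/2),\qquad k=[nt],\qquad U=\frac{S_k}{\sqrt n},\qquad
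V=\frac{\E_k(S_n-S_k)}{\sqrt n}.
\]
Since $\limsup\|V\|_\infty\le\mu\sqrt{1-t}<b$, we have $|V|\le b$ for
large $n$. In the identity
\[
b(U+V)=b^2+UV+(U-b)(b-V)
\]
we then have $0\le b-V\le2b$ and $U-b\le|U|^3/b^2$. The same applies to
$(-U,-V)$, and therefore
\[
|U+V|\le b+UV/b+2|U|^3/b^2 .
\]
Apply $\E_0$, noting that $\E_0(U+V)=\E_0S_n/\sqrt n$. By (\ref{var}),
\[
2\E_0(UV)=n^{-1}\E_0\big(S_n^2-S_k^2-(S_n-S_k)^2\big)
\longrightarrow\sigma^2\big(1-t-(1-t)\big)=0
\]
in ${\mathbf L}_\infty$. By (\ref{exp}), $\E_0|U|^3\le Ct^{3/2}$ with
$C=24/c^3$. Hence $\mu\le b+2Ct^{3/2}/b^2$. Since $\mu-b=\mu t/2$ and
$b\ge\mu/2$, this gives $\mu^3\le16C\sqrt t$, which is false for small
$t$. \finish

\subsection{Proof of Proposition \ref{phi}}

Let $B=\|X_0\|_\infty$, so that $|S_k-S_k\circ T^r|\le2rB$ for all $k$
and $r$. Choosing $r$ with $\phi(r)\le1/10$, we get
\[
\p_0(|S_k|>L)\le\p(|S_k|>L-2rB)+1/10 .
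\]
Since $\E(S_k^2)=O(k)$, Lemma \ref{jn} applies with $L=K\sqrt m$ for a
large constant $K$. So (\ref{exp}) holds, and $\E_0(S_n^4)\le Cn^2$ for
some constant $C$.

Now let $r=[n^{1/4}]$ and $Y=S_n\circ T^r/\sqrt n$. Then
$\E_0(Y^4)\le C$, and truncating $Y^2$ at a level $M$ gives
\[
|\E_0(Y^2)-\E(Y^2)|\le M\phi(r)+2C/M .
\]
Letting $n\to\infty$ and then $M\to\infty$, we find that
$\E_0(Y^2)\to\sigma^2$ in ${\mathbf L}_\infty$. As
$\|Y-S_n/\sqrt n\|_\infty\to0$, (\ref{var}) follows, and Theorem
\ref{strong} applies. \finish

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Dede, S. (2008). Moderate deviations for stationary sequences of
Hilbert valued bounded random variables. arXiv:0805.2899.

Dedecker, J., Merlev\`ede, F., Peligrad, M. and Utev, S. (2009).
Moderate deviations for stationary sequences of bounded random
variables. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 45},
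453--476. arXiv:0711.3924.

Dembo, A. (1996). Moderate deviations for martingales with bounded
jumps. {\it Electron. Comm. Probab.} {\bf 1}, 11--17.

Dembo, A. and Zeitouni, O. (1998). {\it Large Deviations Techniques and
Applications}, 2nd ed. Springer, New York.

Djellout, H. (2002). Moderate deviations for martingale differences and
applications to $\phi$-mixing sequences. {\it Stoch. Stoch. Rep.}
{\bf 73}, 37--63.

Eichelsbacher, P. and L\"owe, M. (2017). Lindeberg's method for
moderate deviations and random summation. arXiv:1705.03837.

Fan, X. (2019). Cram\'er type moderate deviations for stationary
sequences of bounded random variables. arXiv:1907.01757.

Gao, F.-Q. (1996). Moderate deviations for martingales and mixing
random processes. {\it Stochastic Process. Appl.} {\bf 61}, 263--275.

Geiss, S. (2005). Weighted BMO and discrete time hedging within the
Black--Scholes model. {\it Probab. Theory Related Fields} {\bf 132},
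13--38.

John, F. and Nirenberg, L. (1961). On functions of bounded mean
oscillation. {\it Comm. Pure Appl. Math.} {\bf 14}, 415--426.

L\^e, K. (2022). Quantitative John--Nirenberg inequality for stochastic
processes of bounded mean oscillation. arXiv:2210.15736.

Peligrad, M. and Utev, S. (2005). A new maximal inequality and
invariance principle for stationary sequences. {\it Ann. Probab.}
{\bf 33}, 798--815.

Peligrad, M., Utev, S. and Wu, W. B. (2007). A maximal $L_p$-inequality
for stationary sequences and its applications. {\it Proc. Amer. Math.
Soc.} {\bf 135}, 541--550.

Puhalskii, A. (1994). Large deviations of semimartingales via
convergence of the predictable characteristics. {\it Stoch. Stoch.
Rep.} {\bf 49}, 27--85.

Tsirelson, B. (2016). Linear response and moderate deviations:
hierarchical approach. I. arXiv:1612.08396.

\endgroup
\end{document}
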